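# Murphy's law for permanents: universal singularities and doubly exponential syzygies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_k(m,n)$ be the ideal of $k\times k$ permanents of a generic complex $m\times n$ matrix, with $k\le m\le n$. It is known to be a reduced complete intersection when the matrix is $k\times k$ or $k\times(k+1)$. We prove that in every other format, for large $k$, its regularity, its number of first syzygies and its number of associated primes are all at least $2^{2^{ck^{1/15}}}$. This includes the Jacobian ideal of the permanent. The bounds follow from a universality theorem: every singularity defined over $\mathbb Z$ is a retract of a singularity of these schemes, with polynomial overhead. We also prove that every hypersurface singularity defined over $\mathbb Z$ is stably equivalent to a singularity of the permanent hypersurface.

## 1. Introduction

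Let $R=\mathbb C[x_{ij}]$ be the coordinate ring of $m\times n$ matrices, and let $k\le m\le n$. Let $P_k(m,n)\subset R$ be generated by the $k\times k$ subpermanents, and let $V_k(m,n)$ be the scheme it defines. The ideal $P_k(n,n)$ is generated by the partial derivatives of order $n-k$ of $\operatorname{per}_n$. In particular, $V_{n-1}(n,n)$ is the singular scheme of the permanent hypersurface.

The determinantal analogues are well understood. The ideal of $k\times k$ minors is prime, and Lascoux [Las] found its minimal free resolution. Its first syzygies are linear and its regularity is $(k-1)(m-k+1)+1$. Near any point, the determinant is a unit times a generic determinant.

Motivated by complexity theory, Efremenko, Landsberg, Schenck and Weyman [ELSW] and Gesmundo, Huang, Schenck and Weyman [GHSW] proposed to determine the minimal free resolutions of permanental ideals. The related problem of describing the singular locus of the permanent goes back at least to von zur Gathen [vzG].

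### Previous results

- Laubenbacher and Swanson [LS] found a Gröbner basis and a primary decomposition for $k=2$. Kirkup [Ki] determined the minimal primes for $k=3$.
- The linear strand of the resolution was computed in [ELSW].
- All Betti numbers of $P_2(2,n)$ were found in [GHSW]; the quotient has regularity $3$ for $n\ge3$. Zoromski [Zo] described the equivariant structure.
- After work of Boralevi, Carlini, Michałek and Ventura [BCMV], Xie [Xie] determined the dimension of every $V_k(m,n)$ and proved that $P_k(k,k+1)$ is a reduced complete intersection.

Call the formats $(m,n)=(k,k)$ and $(k,k+1)$ *exceptional*. In these formats the ideal is radical and is resolved by a Koszul complex.

### New results

**Theorem 1.** *There are constants $c>0$ and $k_0$ such that, for every $k\ge k_0$ and every non-exceptional format $(m,n)$, each of the following is at least*
$$2^{2^{c\,k^{1/15}}}:$$

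1. *the number of associated primes of $P_k(m,n)$;*
2. *the number of minimal first syzygies of $P_k(m,n)$;*
3. *the largest degree of a minimal first syzygy, and the Castelnuovo–Mumford regularity.*

The general upper bound for the regularity is $(2k)^{2^{mn-2}}$ (see [BM]). So the Jacobian ideal of $\operatorname{per}_n$ has regularity $2^{2^{n^{\Theta(1)}}}$, while that of $\det_n$ has regularity $2n-3$. Permanental ideals thus show the doubly exponential behaviour of the ideals constructed for that purpose by Mayr and Meyer [MM, BS].

The cause is a form of Murphy's law in the sense of Vakil [Vak], up to retraction as in Jelisiejew [Je]. A list of integer polynomials has *size at most $L$* if it has at most $L$ members, involves at most $L$ variables, and can be computed from the variables and $1$ by at most $L$ additions, subtractions and multiplications. In the next two theorems, $C$ is an absolute constant.

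**Theorem 2.** *Let $Y$ be a complex affine scheme defined by integer polynomials of size at most $L$, and let $y_0\in Y$ be a closed point. For every $k\ge CL^{15}$ and every non-exceptional format, there are a point $A\in V_k(m,n)$ and a local $\mathbb C$-algebra homomorphism*
$$\mathcal O_{Y,y_0}\longrightarrow \mathcal O_{V_k(m,n),A}$$
*whose completion has a left inverse as a homomorphism of $\mathbb C$-algebras.*

For the hypersurface no retraction is needed.

**Theorem 3.** *Let $f\in\mathbb Z[x_1,\dots,x_p]$ be nonzero and of size at most $L$, and let $y_0\in\mathbb C^p$ be a singular point of $\{f=0\}$. For every $n\ge CL^{15}$ there are an $n\times n$ matrix $A$ and local analytic coordinates $(x,u,v,w)$ near $A$, with $A=(y_0,0,0,0)$, in which*
$$\operatorname{per}_n=(\text{unit})\cdot\Big(f(x)+\sum_i u_iv_i\Big).$$
*The $x_i$ can be taken to be rational functions.*

Near $A$, the singular scheme of the permanent is then the product of $\{f=df=0\}$ with a smooth germ. Taking $f=x^{\mu+1}$ shows that, for large $n$, it has an irreducible component of any prescribed multiplicity $\mu$. Taking $f=(x_2^2-x_1^3-1)^2$ gives a component that dominates an elliptic curve, and so is not unirational.

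Valiant [Val] proved that every polynomial is an affine-linear *section* of a permanent. That statement also holds for determinants. Theorems 2 and 3 concern the full space of matrices, and both are false for determinants.

The constants are large and the exponent $15$ is not optimized. The theorems say nothing about small fixed $k$. They give no circuit lower bounds, and they do not use the recently announced lower bounds for the permanent surveyed in [Ju, §1.1].

### Outline

Section 2 encodes $Y$ in a plane configuration. Sections 3 and 4 encode the configuration in the vanishing of those maximal permanents of a matrix that contain a fixed set of columns. Sections 5 and 6 attach a second matrix that turns this partial system into a full permanental ideal. Section 7 deduces Theorem 1. All implied constants are absolute.

## 2. Plane configurations

Let $\alpha=(\alpha_1,\dots,\alpha_N)$ be a list of nonzero vectors in $\mathbb C^3$. Its *realization scheme* $\mathcal R(\alpha)\subset(\mathbb C^3)^N$ is defined by all those equations $a_i\wedge a_j=0$ and $a_i\wedge a_j\wedge a_l=0$ that hold at $\alpha$.

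We need a version of Mnëv's universality theorem [Mn, Laf, LV] with a size bound, so we include a proof.

**Proposition 2.1.** *Let $(Y,y_0)$ be as in Theorem 2. There is a list $\alpha$, representing distinct points of $\mathbb P^2$ not all on a line, with the following properties. Call a line long if it contains at least three of the points.*

1. *Each point lies on at least two long lines, and there are $O(L)$ incidences between points and long lines.*
2. *A neighbourhood of $\alpha$ in $\mathcal R(\alpha)$ has a smooth $GL_3$-invariant morphism to $Y$ sending $\alpha$ to $y_0$.*

*Proof.* **Step 1: equations.** Introduce a variable for each arithmetic operation. Then $Y$ is defined by equations $\sum_{j=1}^h\pm\mu_j=0$, where the $\mu_j$ are monomials of degree at most $2$. There are $O(L)$ variables and terms in all.

Replace each variable by a sum of three new variables and expand. On the fibre over $y_0$, the new variables are nonconstant, pairwise nonproportional affine forms. So at a general point of this fibre, distinct monomials of degree at most $2$ take distinct nonzero values. Introduce one variable for each quadratic monomial that occurs, together with its defining equation.

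For each equation $\sum_{j=1}^h\pm\mu_j=0$, take new free variables $w_0,\dots,w_h$. Starting from $w_0$, add successively
$$\pm\mu_1,\ w_1,\ \pm\mu_2,\ w_2,\ \dots,\ \pm\mu_h,\ w_h,\ -w_1,\ \dots,\ -w_h.$$
Introduce a variable for each intermediate result. Replace the equation by the $3h$ equations describing these steps, the last of which says that the final result is $w_0$.

Consider a nonempty run of consecutive steps that does not contain the last step. Either it is a single $\pm\mu_j$, or its sum involves some $w_j$. So for general values of the $w_j$, the intermediate results differ from each other and from $w_0$. They also differ from all other variables, because they involve $w_0$.

We obtain a scheme $Y'$, the product of $Y$ with an affine space, defined by $O(L)$ equations in $O(L)$ variables. Each equation has the form $ab=c$ in variables, or $a+b=c$ in variables and the constant $1$. At a general point $y'$ over $y_0$, the variables take pairwise distinct values, none equal to $0$ or $1$.

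**Step 2: points.** On the line at infinity, mark the slopes $0,1,\infty$ and the values of the variables at $y'$. For each equation, take a quadrangle in the affine plane:

| Equation | Vertices | Slopes of the six sides |
|---|---|---|
| $a+b=c$ | $(0,0),(1,0),(1,a),(0,-b)$ | $0,\infty,\infty,a,b,a+b$ |
| $ab=c$ | $(-1,0),(-1/b,0),(0,1),(0,a)$ | $0,\infty,1,a,b,ab$ |

For each marked slope $a\ne0,\infty$, also take the triangle $(0,0),(1,0),(1,a)$. No figure has three collinear vertices. Translate the figures by independent general vectors, and let $\alpha$ represent all the vertices and marked points.

The collinear triples are now exactly the triples at infinity, and the triples formed by two vertices of one figure and the marked slope of their side. This gives (1).

For (2), consider a deformation of $\alpha$ over a local ring, and use $GL_3$ to normalize the points $0,1,\infty$. The other marked slopes are cross-ratios, hence invariant. A triangle is determined by its slopes up to translation and dilation. The first five sides of a quadrangle form two triangles with a common side, so they too determine the figure up to translation and dilation. The sixth incidence is exactly the equation $a+b=c$ or $ab=c$.

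The slopes therefore define a morphism to $Y'$. The remaining data (translations, dilations and scalings of the vectors) are free parameters, so this morphism is smooth. ∎

## 3. A matrix of characters

Fix a power $t\ge3$ of $3$, and put
$$q=3t^2,\qquad d=3t-2,\qquad r=q-d.$$
Let $S=\mathbb C[x,y,z]$. Let $T_h\subset S_h$ be spanned by the monomials $x^iy^jz^l$ of degree $h$ with $i+j\ge t-1$.

Let $B:S_1\to\mathbb C^q$ be linear. The permanent is symmetric and multilinear in the columns. So for each $q\times(q-h)$ matrix $N$ there is a linear functional $\phi\mapsto\operatorname{per}(N,B\phi)$ on $S_h$ that sends a product $a_1\cdots a_h$ of linear forms to $\operatorname{per}(N,Ba_1,\dots,Ba_h)$.

Let $M$ be a $q\times r$ matrix, and let $M^i$ be $M$ without its $i$-th column. The pair $(M,B)$ determines a functional $g\in S_d^*$ and linear maps $\Theta:\mathbb C^q\to S_{d-1}^*$ and $\Psi:\mathbb C^r\to S_{d+1}^*$ by
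$$g(\phi)=\operatorname{per}(M,B\phi),\qquad \Theta(\delta)(\phi)=\operatorname{per}(M,\delta,B\phi),\qquad \Psi(\kappa)(\phi)=\sum_i\kappa_i\operatorname{per}(M^i,B\phi).$$

**Proposition 3.1.** *There is a pair $(M_0,B_0)$, with $B_0$ injective, at which:*

1. *$g=0$;*
2. *the map $(M,B)\mapsto g$ is a submersion;*
3. *$\Theta$, followed by restriction to $T_{d-1}$, has rank at least $q-3$;*
4. *$\Psi$, followed by restriction to $T_{d+1}$, is injective.*

Index the rows by the $q$-th roots of unity $\zeta$. For $a\in\mathbb Z/q$, put $\chi_a=(\zeta^a)_\zeta$. The next lemma uses a valuation argument of the kind in Thomas [Th].

**Lemma 3.2.** *If $\sum a_i\ne0$ in $\mathbb Z/q$, then $\operatorname{per}(\chi_{a_1},\dots,\chi_{a_q})=0$. If $\sum a_i=0$, this permanent divided by $q!$ lies in $1+3\mathbb Z_{(3)}$.*

*Proof.* Möbius inversion on the lattice of set partitions gives
$$\operatorname{per}(\chi_{a_1},\dots,\chi_{a_q})=\sum_\pi\prod_{I\in\pi}(-1)^{|I|-1}(|I|-1)!\,q,$$
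where $\pi$ runs over the partitions of $\{1,\dots,q\}$ in which every block has $\sum_{i\in I}a_i=0$. This proves the first assertion.

If the total sum is zero, the partition with one block contributes $q!$, which has $3$-adic valuation $(q-1)/2$. Write $q=3^h$. For $1\le b<q$, the ternary digit sum of $b-1$ is at most $2h-1$. By Legendre's formula, $(b-1)!\,q$ has valuation at least $b/2$. So every other term has valuation at least $q/2$. ∎

Give $x^iy^jz^l$, or the pair $(i,j)$, the *weight* $ti+(1-t)j\in\mathbb Z/q$. Let $\psi$ be the weight of $(2t,t-1)$.

**Lemma 3.3.**

1. *No monomial of degree $d$ has weight $\psi$.*
2. *Every weight occurs in $T_{d+1}$. Every weight other than $\psi$, $\psi-t$ and $\psi-(1-t)$ occurs in $T_{d-1}$.*
3. *The exponent vectors $(i,j,l)$ of the monomials of degree $d$ and of a given weight are linearly independent modulo $3$.*

*Proof.* The pairs of weight zero form the lattice generated by $(t-1,t)$ and $(3t,0)$, which has index $q$.

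(1) A nonnegative pair of weight $\psi$ has $j=t-1+ht$ with $h\ge0$, and $i\equiv2t+h(t-1)\pmod{3t}$. If $h=0$, then $i\ge2t$. If $h=1$, then $i\ge3t-1$. If $h\ge2$, then $j\ge3t-1$. In each case $i+j>d$.

(2) The rectangle $[0,3t-1]\times[0,t-1]$ represents each weight once. Translating its part with $i>2t$ by $(-2t-1,t)$ gives another set of representatives,
$$\big([0,2t]\times[0,t-1]\big)\ \cup\ \big([0,t-2]\times[t,2t-1]\big).$$
All its points have $i+j\le d+1$. Only $(2t,t-1)$, $(2t-1,t-1)$ and $(2t,t-2)$ have $i+j>d-1$, and these have the three excluded weights. If a representative has $i+j\le t-2$, adding $(t-1,t)$ gives one with $t-1\le i+j\le d-1$.

(3) Two distinct nonnegative pairs of equal weight with $i+j\le d$ differ, up to sign, by one of
$$\mathbf a=(t-1,t),\qquad \mathbf b=(-2t-1,t),\qquad \mathbf a+\mathbf b=(-t-2,2t).$$
So three such pairs would have one of two forms.

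- They are $p,\ p+\mathbf a,\ p+\mathbf a+\mathbf b$. Then $p$ has first coordinate at least $t+2$, so $p+\mathbf a$ has coordinate sum at least $3t+1>d$.
- They are $p,\ p+\mathbf b,\ p+\mathbf a+\mathbf b$. Then $p$ has first coordinate at least $2t+1$, so $p+\mathbf a+\mathbf b$ has coordinate sum at least $3t-1>d$.

Both are impossible, so each weight has at most two monomials. Their exponent vectors have coordinate sum $d\equiv1\pmod3$. If there are two, their first coordinates differ modulo $3$. Hence they are independent. ∎

*Proof of Proposition 3.1.* Let $B_0$ send $x,y,z$ to $\chi_t,\chi_{1-t},\chi_0$. Since $d$ is odd, we can choose a $d$-element set $\Omega\subset\mathbb Z/q$ consisting of $\psi$ and pairs $\{a,-a\}$. Let $M_0$ have the columns $\chi_a$ for $a\notin\Omega$. Their indices sum to $-\psi$, so (1) follows from Lemmas 3.2 and 3.3(1).

For $h\in\mathbb Z/q$, perturb $Bx$, $By$ or $Bz$ in the direction $\chi_{t+h}$, $\chi_{1-t+h}$ or $\chi_h$, respectively. The derivative of $g(x^iy^jz^l)/q!$ is zero unless the monomial has weight $\psi-h$. In that case it is congruent modulo $3$ to $i$, $j$ or $l$, respectively. So (2) follows from Lemma 3.3(3).

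By Lemma 3.2, $\Theta(\chi_a)$ is nonzero exactly on the monomials of weight $\psi-a$. The functional obtained by deleting the column $\chi_a$ of $M_0$ is nonzero exactly on the monomials of weight $\psi+a$. Distinct $a$ give disjoint supports, so (3) and (4) follow from Lemma 3.3(2). ∎

## 4. A universal partial system of permanents

Put $s=d+11$. Consider matrices $X=(M,V)$, where $M$ is $q\times r$ and $V$ is $q\times s$. Let $V_J$ denote the columns of $V$ indexed by $J$. Let $\mathcal X$ be the scheme defined by
$$F_J(X):=\operatorname{per}(M,V_J)=0\qquad(J\subset\{1,\dots,s\},\ |J|=d).$$

**Proposition 4.1.** *Let $(Y,y_0)$ be as in Theorem 2. For some $t=O(L)$ there is a point $X_0=(M,V)\in\mathcal X$ such that:*

1. *a neighbourhood of $X_0$ in $\mathcal X$ has a smooth morphism to $Y$ sending $X_0$ to $y_0$;*
2. *if $\operatorname{per}(M,\delta,V_J)=0$ for all $J$ of size $d-1$, then $\delta=0$;*
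3. *for each $j$, if $\sum_i\kappa_i\operatorname{per}(M^i,V_J)=0$ for all $J$ of size $d+1$ with $j\notin J$, then $\kappa=0$.*

We use a known description of spans of products of linear forms [PSS, AP].

**Lemma 4.2.** *Let $a_1,\dots,a_N$ be linear forms on a vector space $E$, and let $n_p$ be the number of them that vanish at $p\in\mathbb P(E)$. The products of $h$ forms with distinct indices span the space of forms of degree $h$ that vanish to order at least $n_p-(N-h)$ at every $p$.*

*Proof.* The condition on a form $\phi$ says that the degree of $\phi(v+\varepsilon p)$ in $\varepsilon$ is at most $\#\{i:a_i(p)\ne0\}$. The products satisfy it.

For the converse, use induction on $N$. The cases $N=0$ and $h=0$ are clear, and a zero form can be dropped. By induction, the restriction of $\phi$ to $\ker a_N$ is a combination of products of $a_1,\dots,a_{N-1}$. After subtracting this combination we have $\phi=a_N\phi'$. Degrees in $\varepsilon$ add, so $\phi'$ satisfies the condition for $a_1,\dots,a_{N-1}$. ∎

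*Proof of Proposition 4.1.* **Step 1: the arrangement.** Regard the vectors of Proposition 2.1 as elements of $S_1$. The long lines become a set $\Pi$ of points of $\mathbb P^2$, at each of which at least three of these forms vanish. Each form vanishes on at least two points of $\Pi$. In particular, $\Pi$ is not collinear.

List each form four times, and count $n_p$ with these repetitions. Put $D=\sum_{p\in\Pi}n_p=O(L)$, and let $t$ be the least power of $3$ exceeding $D$. The list has at most $D$ members. Add general linear forms to obtain a list $\alpha=(\alpha_1,\dots,\alpha_s)$. Then
$$n_p\ge12\ \text{ for }p\in\Pi,\qquad n_p\le8\ \text{ for }p\notin\Pi.\tag{4.1}$$
The repeated and general forms only add free parameters, so Proposition 2.1(2) still holds.

Change coordinates so that the points of $\Pi$ are $(x_p:y_p:1)$, with all $x_p,y_p$ small. Let $W_h\subset S_h$ consist of the forms vanishing to order at least $n_p$ at each $p\in\Pi$.

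A monomial of $T_h$ has at least $D$ factors equal to $x$ or $y$. Replace $D$ of them by the corresponding $x-x_pz$ or $y-y_pz$, using each $p$ exactly $n_p$ times. The result is a nearby element of $W_h$. So, if the $x_p,y_p$ are small enough, parts (3) and (4) of Proposition 3.1 hold with $W$ in place of $T$. Fix such coordinates.

**Step 2: the point.** Define
$$g_0(\phi)=\sum_{p\in\Pi}\big(\partial_x^{\,n_p-12}\phi\big)(x_p,y_p,1)\qquad(\phi\in S_d).$$
A product of $d=s-11$ of the $\alpha_j$ vanishes to order at least $n_p-11$ at $p$, so $g_0$ kills it.

By Proposition 3.1(1) and (2), there is a pair $(M,B)$ arbitrarily close to $(M_0,B_0)$ with $g=\varepsilon g_0$ and $\varepsilon\ne0$. Choose it so close that $B$ is injective, the map $(M,B)\mapsto g$ is a submersion there, and the two rank conditions on $W_{d\pm1}$ persist. Then
$$X_0=(M,B\alpha_1,\dots,B\alpha_s)\in\mathcal X.$$

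By Lemma 4.2 and (4.1), the products of $d+1$ of the $s-1$ forms with index different from $j$ span a space containing $W_{d+1}$. This proves (3).

**Step 3: kernels.** Let $K\subset\{1,\dots,s\}$ be empty, or let it index one of the following:

- two proportional forms;
- three dependent, pairwise nonproportional forms;
- four forms that span $S_1$.

We claim that
$$\big\{\delta:\operatorname{per}(M,\delta,V_J)=0\text{ whenever }|J|=d-1,\ J\cap K=\emptyset\big\}=\operatorname{span}(B\alpha_j:j\in K).\tag{4.2}$$
The case $K=\emptyset$ is (2). The inclusion $\supset$ holds because $X_0\in\mathcal X$.

Let $H\subset S_{d-1}$ be the span of the products of $d-1$ forms with distinct indices outside $K$. Each such product omits $12-|K|\ge8$ of the available forms. So $W_{d-1}\subset H$, by Lemma 4.2 and (4.1).

Let $\delta$ lie in the left side of (4.2). Then $\Theta(\delta)$ kills $H$. The map $\mathbb C^q\to W_{d-1}^*$ induced by $\Theta$ has rank at least $q-3$. It kills $B(S_1)$, because $g_0$ kills $S_1W_{d-1}$. Its kernel is therefore $B(S_1)$. So $\delta=Ba$ for some $a\in S_1$, and $g_0(aH)=0$.

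Suppose that all the forms indexed by $K$ vanish at $p\in\Pi$. By Lemma 4.2, membership in $H$ requires only order $n_p-12$ at $p$. So $H$ contains
$$\phi=z^h(x-x_pz)^{n_p-12}\prod_{p'\in\Pi\setminus\{p\}}l_{p'}^{\,n_{p'}},$$
where $l_{p'}$ is a linear form vanishing at $p'$ but not at $p$, and $h\ge0$ makes the degree $d-1$. The number $g_0(a\phi)$ is a nonzero multiple of $a(p)$. Hence $a(p)=0$.

If $K$ is empty, this gives $a=0$, since $\Pi$ is not collinear. If $|K|=2$, then $a$ vanishes at two points of the line defined by $K$. If $|K|=3$, then $a$ vanishes at the common zero of the three forms. If $|K|=4$, no further condition is needed. In each case $a$ lies in the span of the forms indexed by $K$. This proves (4.2).

**Step 4: linear dependencies persist.** Let $\mathcal O=\mathcal O_{\mathcal X,X_0}$, and let $v_1,\dots,v_s\in\mathcal O^q$ be the columns of the universal matrix $V$. Take a nonempty $K$ as in Step 3.

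The linear equations on $\delta$ in (4.2) are defined over $\mathcal O$, and each $v_j$ with $j\in K$ satisfies them. Choose $q-|K|+1$ of these equations that are independent at $X_0$. Their solutions form a free direct summand of $\mathcal O^q$ of rank $|K|-1$. By Nakayama's lemma, any $|K|-1$ of these $v_j$ that are independent at $X_0$ generate this summand. So the remaining one is an $\mathcal O$-linear combination of them.

Renumber so that $\alpha_1,\alpha_2,\alpha_3$ is a basis of $S_1$, and define $B$ over $\mathcal O$ by $B\alpha_i=v_i$ for $i\le3$. The sets $K=\{1,2,3,j\}$ show that $v_j=Ba_j$ for a unique $a_j\in S_1\otimes\mathcal O$. The sets of size $2$ and $3$ show that $a=(a_j)$ satisfies the equations of $\mathcal R(\alpha)$.

Let $\mathcal R'\subset\mathcal R(\alpha)$ be defined by $a_i=\alpha_i$ for $i\le3$. We have identified $\mathcal X$, near $X_0$, with
$$\Big\{(M,B,a):\ a\in\mathcal R',\quad g\Big(\prod_{j\in J}a_j\Big)=0\text{ for all }|J|=d\Big\}.\tag{4.3}$$

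**Step 5: smoothness.** Near $\alpha$ we have $\mathcal R(\alpha)\cong GL_3\times\mathcal R'$, so $\mathcal R'$ is smooth over $Y$ at $\alpha$. It remains to show that (4.3) is smooth over $\mathcal R'$.

Let $\mathcal O'=\mathcal O_{\mathcal R',\alpha}$. For $p\in\Pi$, the $n_p$ forms through $p$ still have a common zero $\tilde p$ over $\mathcal O'$. Consider the map on $S_d\otimes\mathcal O'$ that records the Taylor coefficients of order less than $n_p-11$ at each $\tilde p$. It is surjective at the closed point, by interpolation, since $d\ge D$. So its kernel is a free direct summand.

The products $\prod_{j\in J}a_j$ lie in this kernel. They span its closed fibre by Lemma 4.2, so they generate it. Thus (4.3) is defined by the vanishing of $g$ on a basis of a direct summand of $S_d\otimes\mathcal O'$. Since $(M,B)\mapsto g$ is a submersion, the Jacobian criterion gives smoothness over $\mathcal R'$. ∎

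## 5. The attached matrix

### Notation

Label the rows and columns of a matrix $G$ by distinct commuting variables of square zero, and put $\omega_G=\sum G_{ab}\,ab$. For a polynomial $\Xi$ in the labels, let $\langle\Xi\rangle_G$ be the coefficient of the product of all labels in $\Xi\exp\omega_G$.

For distinct labels $w_i$, the number $\langle w_1\cdots w_h\rangle_G$ is the permanent of $G$ with those rows and columns deleted. It is zero if the remaining matrix is not square. Also
$$\frac{\partial}{\partial G_{ab}}\langle\Xi\rangle_G=\langle\Xi\,ab\rangle_G.$$

Fix $e\in\{13,15\}$. Our matrix $G$ has the following labels, where $c$ runs over a finite set $\mathcal I$ chosen below:
$$\text{rows: }\ \sigma_1,\dots,\sigma_e,\ (u_c);\qquad\text{columns: }\ \tau_1,\dots,\tau_s,\ \gamma_1,\dots,\gamma_4,\ (v_c).$$
Call all labels other than the $\tau_j$ *inner*.

Let $\Lambda$ be the algebra generated by the $\sigma$'s, $\tau$'s and $\gamma$'s. Bigrade it by the degree in the row labels and the degree in the column labels. Its top bidegree is $(e,d+15)$. Write $\int$ for the top coefficient; the pairing $\int ab$ on $\Lambda$ is perfect. Let $\mathcal T^h$ be the span of the monomials of degree $h$ in the $\tau$'s alone.

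For $X=(M,V)$, put
$$F=\sum_{|J|=d}\operatorname{per}(M,V_J)\,\tau^J\in\mathcal T^d.$$
If $a$ is a row of $X$ or a column of $M$, let $F^a$ be the analogous sum for the matrix with $a$ deleted. It lies in $\mathcal T^{d-1}$ for a row and in $\mathcal T^{d+1}$ for a column. Let $U\subset\mathcal T^{d+1}$ be spanned by the $F^a(X_0)$ for the columns $a$ of $M$. Parts (2) and (3) of Proposition 4.1 give:
$$\text{the }F^a(X_0)\text{ are linearly independent, and each }\tau_j\text{ acts injectively on }U.\tag{5.1}$$

### Construction

Consider pairs of linear forms
$$\rho=\sum_i\xi_i\sigma_i,\qquad \ell=\sum_j\eta_j\tau_j+\sum_i\theta_i\gamma_i.$$
Let $\mathcal H$ be the set of pairs in which exactly one $\xi_i$ is zero, all other coefficients lie in $\{1,2,3\}$, and at most $15$ coefficients of $\ell$ differ from $1$. Then $|\mathcal H|=O(s^{15})$. It has the following interpolation property.

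> **(H)** Consider a polynomial on the hyperplane $\xi_i=0$, of degree at most $2$ in each variable and of total degree at most $15$ in $(\eta,\theta)$. If it vanishes at the points of $\mathcal H$ on this hyperplane, then it is zero.

To see this, expand in the variables $\eta_j-1$ and $\theta_j-1$. Each monomial involves at most $15$ of them. Set the others to zero, and use interpolation on a grid with three values per variable.

A *cluster of order $N\ge16$* is a list $(\zeta\rho,\ell)_{\zeta^N=1}$ with $(\rho,\ell)\in\mathcal H$. Since $\rho^N=0$, we have $\prod_\zeta(1+\zeta\rho\ell)=1$.

Let $(\rho_c,\ell_c)_{c\in\mathcal I}$ consist of two clusters of order $16$ for each element of $\mathcal H$, and one further cluster of any order $N\ge16$. This list contains two disjoint copies of $\mathcal H$. Its length can be any integer that is at least $32|\mathcal H|+16$. Define the matrix $G_0$ by
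$$\omega_{G_0}=\sum_{c\in\mathcal I}(u_cv_c+u_c\ell_c+\rho_cv_c).$$

Let $\mathbb E[\Xi]\in\Lambda$ be the coefficient of $\prod_cu_cv_c$ in $\Xi\exp\omega_{G_0}$, so that $\langle\Xi\rangle_{G_0}=\int\mathbb E[\Xi]$. We have $\mathbb E[1]=\prod_c(1+\rho_c\ell_c)=1$. The map $\mathbb E$ is $\Lambda$-linear, and it is multiplicative on factors that involve disjoint sets of indices $c$. With $\pi_c=(1+\rho_c\ell_c)^{-1}$,
$$\mathbb E[u_c]=\rho_c\pi_c,\qquad\mathbb E[v_c]=\ell_c\pi_c,\qquad\mathbb E[u_cv_c]=\pi_c.\tag{5.2}$$
Each $\rho_c$ omits some $\sigma_i$. Hence, for every polynomial $\Phi$ in the $\tau$'s and every inner label $w$,
$$\langle\Phi\rangle_{G_0}=\langle\Phi w\rangle_{G_0}=0.\tag{5.3}$$

Put $o_c=u_c$ if $e=15$, and $o_c=v_c$ if $e=13$.

**Lemma 5.1.** *Let $\Xi=E+\sum_wE_ww$, summed over the inner labels. Assume that $E\in\mathcal T^d$, that $E_w\in U$ for rows $w$, and that $E_w\in\mathcal T^{d-1}$ for columns $w$. If*
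$$\langle\Xi\,v_c\,o_{c'}\rangle_{G_0}=0\qquad\text{for all }c\ne c',$$
*then $E$ and all the $E_w$ are zero.*

*Proof.* **Step 1: spans.** In $\ell/(1+\rho\ell)$, the coefficient of a monomial of bidegree $(i,i+1)$ is a nonzero constant times the corresponding squarefree monomial in $(\xi,\eta,\theta)$. The same holds for $\rho/(1+\rho\ell)$ in bidegree $(i,i-1)$. So (H) shows that, as $c$ runs over a copy of $\mathcal H$:

- the $\mathbb E[v_c]$ span the sum of the components of bidegree $(i,i+1)$, for $0\le i<e$;
- the $\mathbb E[u_c]$ span the sum of the components of bidegree $(i,i-1)$, for $1\le i<e$.

For either value of $e$, the span of the $\mathbb E[o_c]$ therefore contains the components of bidegree $(e-1,13)$ and $(e-2,12)$.

**Step 2: a linear relation.** By (5.2), for $c\ne c'$,
$$\mathbb E[\Xi v_co_{c'}]=\mathbb E[v_c]\,\mathbb E[\Xi o_{c'}]+\pi_c^2\,(E_{u_c}-\ell_c^2E_{v_c})\,\mathbb E[o_{c'}].\tag{5.4}$$
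Indeed, only the terms $E_{u_c}u_c+E_{v_c}v_c$ of $\Xi$ contribute to the second summand, and $\pi_c-\rho_c\ell_c\pi_c^2=\pi_c^2$.

The component of bidegree $(1,d+2)$ of $\pi_c^2(E_{u_c}-\ell_c^2E_{v_c})$ is $-2\rho_c(\ell_cE_{u_c}-\ell_c^3E_{v_c})$. The complementary bidegree is $(e-1,13)$. Apply $\int$ to (5.4), and take linear combinations over $c'$ in the first copy of $\mathcal H$. By Step 1, there is a $\mathbb C$-linear map $\mathcal L:\Lambda\to\Lambda_{(1,d+2)}$, independent of $c$, such that
$$\rho_c(\ell_cE_{u_c}-\ell_c^3E_{v_c})=\mathcal L(\mathbb E[v_c])\tag{5.5}$$
for all $c$ outside the first copy.

**Step 3: the second copy.** Fix $i_0$, and work on the hyperplane $\xi_{i_0}=0$. Let $c$ run over the corresponding part of the second copy of $\mathcal H$. Every polynomial identity below is checked at these points and then holds identically by (H).

Write
$$\mathcal L\big(\ell/(1+\rho\ell)\big)=\sum_i\sigma_iP_i,$$
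where the $P_i$ take values in $\Lambda_{(0,d+2)}$. They are multiaffine in $(\xi,\eta,\theta)$, that is, of degree at most one in each variable. In each of their monomials, the degree in $(\eta,\theta)$ exceeds the degree in $\xi$ by one.

By (5.5), $\xi_{i'}P_i=\xi_iP_{i'}$. So $P_i=\xi_iQ$ for a single polynomial $Q$. Since every $P_i$ is multiaffine, $Q$ does not involve $\xi$. Thus $Q$ is a multiaffine quadratic form in $(\eta,\theta)$, and
$$Q(\ell_c)=\ell_cE_{u_c}-\ell_c^3E_{v_c}.$$

Write $Q=\sum_{I\subset\{1,2,3,4\}}Q_I\gamma^I$, where the values of the $Q_I$ involve only the $\tau$'s. For $|I|=3$ we have $Q_I(\ell_c)=-6\theta^IE_{v_c}$. So the cubic form $\theta_iQ_{\{1,2,3,4\}\setminus\{i\}}$ is independent of $i$. It is then divisible by $\theta_1\theta_2\theta_3\theta_4$, so it is zero. Hence $E_{v_c}=0$.

Now $Q_{\{i\}}(\ell_c)=\theta_iE_{u_c}$. So $Q_{\{1\}}$ has coefficients in $U$, and
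$$\theta_1Q_{\{i\}}=\theta_iQ_{\{1\}},\qquad \theta_1Q_\emptyset=\Big(\sum_j\eta_j\tau_j\Big)Q_{\{1\}}.$$
Comparing coefficients of $\theta_i^2$ in the first identity shows that $Q_{\{1\}}$ does not involve $\theta_i$ for $i\ne1$. Comparing coefficients of $\eta_j^2$ in the second gives $\tau_j\,\partial Q_{\{1\}}/\partial\eta_j=0$. By (5.1), $Q_{\{1\}}$ does not involve $\eta_j$.

So $Q_{\{1\}}$ is a multiaffine quadratic form in $\theta_1$ alone, and is zero. Hence $E_{u_c}=0$. Since $i_0$ was arbitrary, $E_{u_c}=E_{v_c}=0$ on the whole second copy.

**Step 4: conclusion.** By (5.5) and Step 1, $\mathcal L$ now kills every $\mathbb E[v_c]$. So $\ell_cE_{u_c}=\ell_c^3E_{v_c}$ for all $c$ outside the first copy. The coefficient of $\gamma_1\gamma_2\gamma_3$ gives $E_{v_c}=0$, and then the coefficient of $\gamma_1$ gives $E_{u_c}=0$. Exchanging the two copies gives the same for all $c$.

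Thus
$$\Xi=E+\sum_iE_{\gamma_i}\gamma_i+\sum_iE_{\sigma_i}\sigma_i\in\Lambda,$$
with components of bidegree $(0,d)$ and $(1,d+1)$. The complementary bidegrees are $(e,15)$ and $(e-1,14)$. A monomial of either bidegree is the product of one of bidegree $(1,2)$ and one of bidegree $(e-1,13)$ or $(e-2,12)$. By Step 1, it is a combination of products $\mathbb E[v_c]\mathbb E[o_{c'}]$ with $c$ and $c'$ in different copies. By hypothesis, $\Xi$ pairs to zero with all of these. So $\Xi=0$, and its remaining coefficients vanish. ∎

## 6. Proofs of Theorems 2 and 3

Write $G=(G',G'')$, where $G'$ consists of the columns $\tau_j$. Consider the generic matrix
$$\mathbf A=\begin{pmatrix}M&V&Z\\ Z'&G'&G''\end{pmatrix}.$$
It has $q+e+|\mathcal I|$ rows and $q+15+|\mathcal I|$ columns. So it is square if $e=15$, and it has two more columns than rows if $e=13$. Since $q=O(L^2)$ and $s=O(L)$, the number of rows can be any integer that is at least $CL^{15}$.

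Let $A_0$ be the point $X=X_0$, $G=G_0$, $Z=0$, $Z'=0$. Denote the entries of $Z$ and $Z'$ by $z_{aw}$. Here $a$ is a row of $X$ or a column of $M$, and $w$ is an inner label of the opposite kind.

Let $\mathbf w$ be a product of $15-e$ distinct column labels of $G$. Sort the terms of the permanent by the number of entries $z_{aw}$ they contain. This shows that the permanent of $\mathbf A$ with the columns in $\mathbf w$ deleted is
$$\sum_JF_J(X)\,\langle\tau^J\mathbf w\rangle_G+\sum_{a,w}z_{aw}\,\langle F^a(X)\,w\,\mathbf w\rangle_G\pmod{(z)^2}.\tag{6.1}$$

### The square case

Let $e=15$. By (6.1),
$$\operatorname{per}\mathbf A=\sum_J\lambda_JF_J(X)+\sum_{a,w}z_{aw}h_{aw},\tag{6.2}$$
where $\lambda_J=\langle\tau^J\rangle_G$ and the $h_{aw}$ are polynomials with $h_{aw}\equiv\langle F^a(X)w\rangle_G\pmod{(z)}$. By (5.3), all $\lambda_J$ and $h_{aw}$ vanish whenever $G=G_0$ and $z=0$.

**Lemma 6.1.** *The entries of $X$, together with the $z_{aw}$, the $\lambda_J$ and the $h_{aw}$, are part of a local coordinate system at $A_0$.*

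*Proof.* It suffices to show that the $\lambda_J$ and $h_{aw}$ have independent differentials with respect to $G$ at $A_0$. On the locus $X=X_0$, $z=0$, a linear combination $\sum\kappa_J\lambda_J+\sum\kappa_{aw}h_{aw}$ equals $\langle\Xi\rangle_G$. Here $\Xi$ is as in Lemma 5.1, with
$$E=\sum_J\kappa_J\tau^J,\qquad E_w=\sum_a\kappa_{aw}F^a(X_0).$$
Its derivative at $G_0$ with respect to the entry $(u_{c'},v_c)$ is $\langle\Xi v_cu_{c'}\rangle_{G_0}$. If all these derivatives vanish, Lemma 5.1 and (5.1) give $\kappa=0$. ∎

*Proof of Theorem 3.* Apply the construction to $Y=\{f=0\}$. Lift the smooth morphism of Proposition 4.1 to rational functions $x_1,\dots,x_p$ of $X$, regular at $X_0$.

Since $y_0$ is singular, the tangent space of $Y$ at $y_0$ is $\mathbb C^p$. By smoothness, the $x_i$ extend to analytic coordinates $(x,w,u_1,\dots,u_j)$ on the space of matrices $X$, in which the ideal of $\mathcal X$ is minimally generated by $f(x),u_1,\dots,u_j$. Write
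$$F_J=\kappa_{J0}\,f+\sum_{i=1}^j\kappa_{Ji}\,u_i,$$
where the $\kappa_{Ji}$ are analytic functions of $X$. The $F_J$ generate this ideal, so the matrix $(\kappa_{Ji})$ has rank $j+1$ at $X_0$. Hence the functions $\lambda_i'=\sum_J\lambda_J\kappa_{Ji}$ can replace $j+1$ of the coordinates $\lambda_J$. Now (6.2) reads
$$\operatorname{per}\mathbf A=\lambda_0'f(x)+\sum_{i=1}^j\lambda_i'u_i+\sum_{a,w}z_{aw}h_{aw}.$$
Obtain $A$ from $A_0$ by giving $\lambda_0'$ a small nonzero value and keeping the other coordinates fixed. Near $A$, divide the coordinates $\lambda_i'$ (for $i\ge1$) and $h_{aw}$ by the unit $\lambda_0'$. After renaming coordinates, this is the required form. ∎

### Retractions

*Proof of Theorem 2.* First take the format $(k+1,k+1)$, with $e=15$, or the format $(k,k+2)$, with $e=13$. Write $P$ for the permanental ideal. We prove two statements:

- **(a)** Every $F_J$ lies in the localization of $P$ at $A_0$.
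- **(b)** The substitution $G=G_0$, $z=0$ maps $P$ into the ideal generated by the $F_J$.

In the square case, $P$ is the Jacobian ideal of $\operatorname{per}\mathbf A$, which can be computed in the coordinates of Lemma 6.1. Differentiating (6.2) with respect to $\lambda_J$ gives (a). The passage from the analytic to the algebraic local ring is by faithful flatness.

In the rectangular case, take $\mathbf w=v_cv_{c'}$ in (6.1). This writes the corresponding maximal permanents as combinations of the $F_J$ and the $z_{aw}$ with polynomial coefficients. At $A_0$ these coefficients are
$$\langle\tau^Jv_cv_{c'}\rangle_{G_0}\qquad\text{and}\qquad\langle F^a(X_0)\,w\,v_cv_{c'}\rangle_{G_0}.$$
By Lemma 5.1 and (5.1), the coefficient matrix, with rows indexed by the pairs $\{c,c'\}$, has independent columns at $A_0$. It therefore has a left inverse over the local ring. This gives (a).

For (b), note that in both formats a generator of $P$ is obtained by deleting two lines (rows or columns) of $\mathbf A$. Set $z=0$ and $G=G_0$. If both deleted lines have inner labels, the generator becomes a linear combination of the $F_J$. Otherwise it has the form $\langle\Phi\rangle_{G_0}$ or $\langle\Phi w\rangle_{G_0}$, where $\Phi$ is a polynomial in the $\tau$'s with coefficients depending on $X$. It then vanishes by (5.3). This proves (b).

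By (a), the projection $\mathbf A\mapsto X$ maps the germ of $V_k(m,n)$ at $A_0$ to the germ of $\mathcal X$ at $X_0$. By (b), this map has a section. The smooth morphism from $\mathcal X$ to $Y$ has a formal section through $X_0$. Composing proves the theorem in these two formats.

Every non-exceptional format contains one of these two as a submatrix. Projection to the submatrix maps one permanental scheme to the other, and padding by zeros is a section. ∎

## 7. Proof of Theorem 1

Write $\beta_i$ for total Betti numbers, so that $\beta_2(R/P)$ is the number of minimal first syzygies of $P$.

**Lemma 7.1.** *Let $I$ be an ideal of a polynomial ring $R'$, generated by integer forms of degree at least $2$ that make up a list of size at most $L$. Let $P=P_k(m,n)$, with $k\ge CL^{15}$ and $(m,n)$ non-exceptional. Then*
$$|\operatorname{Ass}R/P|\ge|\operatorname{Ass}R'/I|\qquad\text{and}\qquad\beta_i(R/P)\ge\beta_i(R'/I)\ \text{ for all }i.$$

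*Proof.* Apply Theorem 2 to $Y=\operatorname{Spec}R'/I$ at the origin. The map $\mathcal O_{Y,0}\to\mathcal O_{V_k(m,n),A}$ is injective. For an inclusion of Noetherian rings, every associated prime of the subring is contracted from an associated prime of the larger ring. All associated primes of $R'/I$ are homogeneous, so they survive in $\mathcal O_{Y,0}$. This gives the first inequality.

Let $\widehat{R'}$ and $\widehat R$ be the completions at $0$ and at $A$. Lift the completed homomorphism and its left inverse to maps $\widehat{R'}\to\widehat R\to\widehat{R'}$. The composite is the identity modulo $I$, and $I$ lies in the square of the maximal ideal. So the composite is an automorphism preserving $I$. By functoriality, the composite
$$\operatorname{Tor}_i^{\widehat{R'}}(\widehat{R'}/I,\mathbb C)\to\operatorname{Tor}_i^{\widehat R}(\widehat R/P,\mathbb C)\to\operatorname{Tor}_i^{\widehat{R'}}(\widehat{R'}/I,\mathbb C)$$
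is an isomorphism. The middle term has dimension at most $\beta_i(R/P)$. ∎

We now use a variant of the Mayr–Meyer construction [MM]. The letters in it are unrelated to earlier notation.

For each level $j\ge0$, take variables $S,P,Q,F$ and $C_i,B_i$ for $1\le i\le4$. The relations of level $0$ are $SC_i=FC_iB_i^2$. For $j\ge1$, write the variables of level $j$ in capitals and those of level $j-1$ in lower case. The relations of level $j$ are
$$\begin{aligned}S&=sc_1,& fc_1&=P,& Pb_1&=sc_2b_4,& fc_2&=Q,\\ Q&=fc_3,& sc_3&=P,& P&=fc_4,& sc_4&=F,\end{aligned}$$
together with $QC_ib_2=QC_ib_3B_i$ for $1\le i\le4$. Put $N_j=2^{2^j}$.

**Lemma 7.2.** *Consider equivalence of monomials under the relations of level at most $j$. At level $j$,*
$$SC_i\equiv FC_iB_i^{N_j}.\tag{7.1}$$
*Let $\mu$ be $SC_i$ or $FC_i$ times a monomial in the $B$'s. Every monomial that is equivalent to $\mu$ and contains $S$ or $F$ is either $\mu$, or is obtained from $\mu$ by one application of (7.1).*

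*Proof.* Level $0$ is clear. Let $j\ge1$, put $N=N_{j-1}$, and follow a chain of relations starting at $\mu$. Every monomial in the chain contains exactly one of $S,P,Q,F,c_1,\dots,c_4$. Call a monomial *clean* if it is $C_i$ times one of $S,P,Q,F$ times a monomial in the $b$'s and $B$'s.

No relation of lower level applies to a clean monomial. The chain leaves the clean monomials only by producing a factor $sc_l$ or $fc_l$. Then only relations of lower level apply until $c_l$ disappears, and it can disappear only from a monomial containing $s$ or $f$. By induction, the chain then returns to a clean monomial. Its net effect is therefore a sequence of the following moves and their inverses:
$$S\to Pb_1^N,\qquad Pb_1\to Qb_2^Nb_4,\qquad Qb_3^N\to P,\qquad Pb_4^N\to F,\qquad Qb_2\to Qb_3B_i.$$

Suppose the chain ends at a monomial containing $S$ or $F$. Let $n_1,\dots,n_5$ be the net numbers of uses of these moves. Counting $Q$ and $P$ gives $n_2=n_3$ and $n_1=n_4$. The number $n_1\in\{0,\pm1\}$ is the change in the exponent of $F$.

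The final exponents of $b_1$ and $b_4$ are $\pm(Nn_1-n_2)$. Those of $b_2$ and $b_3$ are $\pm(Nn_2-n_5)$. All four are nonnegative, so all are zero, and $n_5=N^2n_1$. This proves the second assertion.

For (7.1), apply the first move. Then repeat $N$ times the sequence consisting of the second move, $N$ copies of the fifth, and the third. Finish with the fourth. ∎

*Proof of Theorem 1.* Fix a top level $j$ and put $N=N_j$. We construct two ideals, each with a generating list of size $O(j)$. In each case we homogenize all generators to degree $6$ with one new variable. This cannot decrease the number of associated primes, since inverting the new variable gives a Laurent extension of the original ring. Nor can it decrease the number of generators of the syzygy module, since every syzygy can be homogenized.

**Associated primes.** Take the binomials of all relations of level at most $j$, and add $S-F$ at the top level. Put $h=FC_1$. By Lemma 7.2, $hB_1^a$ and $hB_1^b$ are now equivalent exactly when $a\equiv b\pmod N$. The equivalence classes of monomials form a basis of the quotient ring. So the annihilator of $h$ in $\mathbb C[B_1]$ is $(B_1^N-1)$.

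For each $N$-th root of unity $\zeta$, the element $B_1-\zeta$ is therefore a zero divisor, and lies in an associated prime. These $N$ primes are distinct.

**Syzygies.** Take two disjoint copies of the relations of level at most $j$, the second marked by primes, and two further variables $u,v$. Let $I_0$ be generated by their binomials and by the top-level variables $S$ and $S'$. Put
$$h=FC_1F'C_1',\qquad x=B_1,\qquad y=B_1',\qquad\Delta=xu-yv,$$
and consider the ideal $I_0+(h\Delta)$. The syzygy module of its generators surjects onto $I_0:h\Delta$.

By (7.1), $x^Nh$ and $y^Nh$ lie in $I_0$. For $a,b<N$, Lemma 7.2 shows that the class of $hx^ay^b$ contains no multiple of $S$ or $S'$, and no other multiple of $h$. Hence, if $gh\in I_0$, setting all variables other than $x,y,u,v$ to zero sends $g$ into $(x^N,y^N)$. This substitution therefore maps $I_0:h\Delta$ onto
$$(x^N,y^N):\Delta\ \subset\ \mathbb C[x,y,u,v].$$

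Grade $\mathbb C[x,y,u,v]/(x^N,y^N)$ by the degree in $x,y$. Multiplication by $\Delta$ is injective in degrees less than $N-1$. In degree $2N-2-a$, for $0\le a<N$, it is given by an $a\times(a+1)$ bidiagonal matrix over $\mathbb C[u,v]$ with entries $u$ and $-v$. The kernel of this matrix is generated by
$$\sum_{i=0}^a x^{N-1-i}\,y^{N-1-a+i}\,u^{a-i}v^i.$$
These $N$ elements generate the kernel of $\Delta$, are linearly independent, and all have total degree $2N-2$. So the kernel needs $N$ generators, and the syzygy module needs at least $N$. Removing redundant generators of the homogenized ideal lowers this count by at most $O(j)$. Thus its quotient has $\beta_2\ge N-O(j)$.

**Conclusion.** Take $j=\lfloor c_1k^{1/15}\rfloor$, with $c_1>0$ small enough for Lemma 7.1 to apply. This proves parts (1) and (2).

For (3), first take the format $(k+1,k+1)$ or $(k,k+2)$. There are at most $(k+2)^2$ generators, in at most $(k+1)^2$ variables. If all minimal first syzygies have degree at most $\delta$, then counting dimensions gives
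$$\beta_2\le(k+2)^2(\delta+1)^{(k+1)^2}.$$
By (2), $\delta-1\ge2^{2^{ck^{1/15}}}$ for large $k$, after decreasing $c$. The regularity of the ideal is at least the largest first-syzygy degree minus one.

For a larger format, use the $\mathbb Z^m\times\mathbb Z^n$-grading by rows and columns. In multidegrees supported on a submatrix, the Koszul complex that computes the Betti numbers coincides with that of the submatrix. So the same minimal syzygies occur in every larger format. ∎
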